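\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathsf P}
\newcommand{\FF}{\mathsf F}

\begin{document}

\title[Singular vector fields with large divergence]{Gaussian bounds for parabolic equations with singular vector fields having large divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global in time two-sided Gaussian bounds on the heat kernel of $\partial_t-\nabla\cdot a\cdot\nabla+b\cdot\nabla$ for every vector field $b$ in the multiplicative class whose divergence has finite Kato norm. The norm does not have to be small. If the divergence has a sign and does not depend on time, this condition is also necessary.
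\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}
\label{eq1}
(\partial_t-\nabla\cdot a\cdot\nabla+b\cdot\nabla)u=0\quad\text{on }\R\times\R^d,\quad d\geq3.
\end{equation}
Here $a(t,x)$ is a measurable symmetric matrix with $\sigma I\leq a\leq\xi I$ for some $\sigma,\xi>0$ (written as $a\in H_{\sigma,\xi}$), and the vector field $b$ may be a distribution in $x$. Put
$$
k_c(t,x):=(4\pi ct)^{-\frac d2}e^{-\frac{|x|^2}{4ct}}\ \text{ for }t>0,\qquad k_c(t,x):=0\ \text{ for }t\leq0 .
$$
We ask when the heat kernel of \eqref{eq1} satisfies, for all $s<t$ and $x,y\in\R^d$,
\begin{align}
u(t,x;s,y)&\geq c_1k_{c_2}(t-s,x-y),\tag{LGB}\label{LGB}\\
u(t,x;s,y)&\leq c_3k_{c_4}(t-s,x-y).\tag{UGB}\label{UGB}
\end{align}

For $b=0$ these are the bounds of Aronson \cite{Ar}; see also Nash \cite{N} and Fabes-Stroock \cite{FS}. They persist for large divergence-free vector fields in several scaling-invariant classes, by the work of Osada \cite{O}, Sem\"enov \cite{S} and Qian-Xi \cite{QX}. For the Harnack inequality in that setting see \cite{SSSZ}, and for recent results on short-time asymptotics see \cite{FZ}. Vector fields with non-zero singular divergence were treated by Liskevich-Zhang \cite{LZ} and by Kinzebulatov-Sem\"enov \cite{KS1,KS2}. The most general of these results, those of \cite{KS2}, are stated in the following terms.

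\begin{definition}
A vector field $b:\R\to[\mathcal S']^d$, measurable in $t$, is in the \emph{multiplicative class} $\mathbf M_\delta$ if, for a.e.\,$t$ and all $\psi\in\mathcal S$,
\begin{equation}
\label{Mdelta}
|\langle b(t)\psi,\psi\rangle|\leq\delta\|\nabla\psi\|_2\|\psi\|_2+g(t)\|\psi\|_2^2 ,
\end{equation}
where $g\geq0$ and $\int_s^tg\leq c_\delta\sqrt{t-s}$ for all $s<t$.
\end{definition}

\begin{definition}
Write $z=(t,x)$, $z_1=(t_1,x_1)$, and so on. The \emph{past} and \emph{future Kato norms} of width $c$ of a function $W\geq0$ on $\R^{d+1}$ are
$$
\PP_c(W):=\sup_z\int k_c(z-z_1)W(z_1)dz_1,\qquad \FF_c(W):=\sup_z\int k_c(z_1-z)W(z_1)dz_1 .
$$
Its \emph{Kato norm} is $\mu_c(W):=\max\{\PP_c(W),\FF_c(W)\}$.
\end{definition}

If $W=W(x)$, all three norms equal $c^{-1}\|(-\Delta)^{-1}W\|_\infty$, so the width plays no role. For time-dependent $W$ the width has to be adapted to the operator. The Kato norm is written in \cite{KS2} with $c=1$, but the Duhamel argument used there needs a sufficiently large $c$ (see Example \ref{ex_width}), and we read the hypothesis in that way.

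By \cite[Theorem 2.2]{KS2}, \eqref{UGB} holds if $b\in\mathbf M_\delta$ and $(\dv b)_+$ has \emph{sufficiently small} Kato norm. The two-sided bound \cite[Theorem 2.3]{KS2} requires in addition that:
\begin{enumerate}
\item $b=\tilde b+\hat b$, where $\tilde b$ is divergence-free and lies in $L^\infty{\rm BMO}^{-1}$, and \eqref{Mdelta} holds for $|\hat b|$;
\item the function $g$ for $|\hat b|$ is in $L^2$;
\item $(\dv b)_\pm$ are form-bounded with form-bounds less than $\sigma$;
\item $(\dv b)_-$ also has sufficiently small Kato norm.
\end{enumerate}
Smallness of the Kato norm is likewise assumed for the upper bounds in \cite{LZ,KS1}.

In this paper we remove (1)--(3) and both smallness assumptions. \emph{The two-sided bound holds for every $b\in\mathbf M_\delta$ such that $\dv b$ has finite Kato norm.} For $(\dv b)_-$, only the future norm is needed. To our knowledge, the result is new already for $a=I$ and $b=b(x)$. If $\dv b$ is time-independent and has a sign, we obtain a criterion: the two-sided bound holds if and only if $(-\Delta)^{-1}|\dv b|$ is bounded. Large lower order terms have been handled for elliptic Green functions in \cite{Sa,Mou}, but under integrability conditions on $|b|$, which are not available here.

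Let us describe the proof. Following \cite{KS1,KS2}, we put $W=(\dv b)_+$ and expand $u$ in the Duhamel series around
$$
\mathcal H:=-\nabla\cdot a\cdot\nabla+b\cdot\nabla+W .
$$
When $W$ is large, one cannot sum this series by replacing each factor with a Gaussian, since $-\Delta-W$ can have negative spectrum. We use instead the fact that constants solve \eqref{eq1}. The operator $\mathcal H$ describes a diffusion killed at rate $W$, and we show that the probability of never being killed is bounded away from zero. Hence the Duhamel operator is a strict contraction in $L^\infty$. From this we deduce that it is also a strict contraction in a weighted $L^1$ space. The two contractions together sum the series.

The bound on the survival probability (Proposition \ref{prop_surv}) is the main step. It starts from the logarithmic estimate of Nash and Moser \cite{N,Mo}, and from a scale-by-scale change of level that resembles the one in Kilpel\"ainen-Mal\'y \cite{KM}. However, a Kato potential can place a large mass in an arbitrarily short time interval, where the logarithmic estimate gives nothing. We overcome this by induction on the part of the Kato norm already spent at larger scales. The idea of such an induction is borrowed from the extrapolation of Carleson measures, see \cite{LM,HL}.

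\subsection{Notations and auxiliary results}

We write $\langle f\rangle=\int_{\R^d}fdx$, $\langle f,g\rangle=\langle fg\rangle$, and $u(z,z_1)=u(t,x;t_1,x_1)$. Heat kernels are set to zero for $t\leq t_1$. Data given for $t\geq0$, as in \cite{KS2}, are extended to $t<0$ by $a=\sigma I$, $b=0$, $g=0$. This does not change any of the constants above.

Coefficients are called \emph{smooth} if they are bounded together with all their derivatives. A constant is \emph{generic} if it depends only on $d,\sigma,\xi,\delta,c_\delta$. These parameters and the Kato norms are invariant under translations and under the scaling $(a,b)\mapsto\big(a(r^2t,rx),\,rb(r^2t,rx)\big)$.

For real $\phi,\psi$ with $\|\phi\|_2=\|\psi\|_2=1$, apply \eqref{Mdelta} to $\phi\pm\psi$ and subtract. By homogeneity we get, for all real $\phi,\psi\in W^{1,2}$,
\begin{equation}
\label{polar}
|\langle b(t)\phi,\psi\rangle|\leq\delta\big(\|\nabla\phi\|_2\|\psi\|_2+\|\phi\|_2\|\nabla\psi\|_2\big)+g(t)\|\phi\|_2\|\psi\|_2 .
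\end{equation}

For smooth coefficients, $h(z,z_1)$ and $H^{t,s}$ denote the heat kernel and the evolution family of $\mathcal H$. We use one result from \cite{KS2}. It is proved there by Moser iterations and involves no Kato norm.

\begin{theorem}[{\cite[Theorem 5.1]{KS2}}]
\label{thm_aux}
Let $a\in H_{\sigma,\xi}$ and $b\in\mathbf M_\delta$ be smooth. There are generic constants $c_0,\lambda\geq1$ such that $h(z,z_1)\leq c_0k_\lambda(z-z_1)$.
\end{theorem}

We fix these $c_0,\lambda$ and put
$$
\Lambda:=10\lambda .
$$

\section{Main results}

The first two theorems are a priori estimates: the coefficients are smooth, but the constants do not depend on their smoothness.

\begin{theorem}[upper bound]
\label{thm_up}
Let $a\in H_{\sigma,\xi}$ and $b\in\mathbf M_\delta$ be smooth, and let $\mu_\Lambda((\dv b)_+)\leq\mu<\infty$. Then \eqref{UGB} holds, and
\begin{equation}
\label{Mbound}
1+\int u(z,z_1)(\dv b)_+(z)\,dz\leq M\quad\text{for all }z_1 .
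\end{equation}
The constants $c_3,c_4,M$ depend only on $d,\sigma,\xi,\delta,c_\delta,\mu$.
\end{theorem}

\begin{theorem}[lower bound]
\label{thm_low}
Under the assumptions of Theorem \ref{thm_up}, the following holds.

{\rm(\textit{i})} If $\FF_\Lambda((\dv b)_-)\leq\mu$, then \eqref{LGB} holds with $c_1,c_2>0$ depending only on $d,\sigma,\xi,\delta,c_\delta,\mu$.

{\rm(\textit{ii})} Conversely, \eqref{LGB} implies $\FF_{c_2}((\dv b)_-)\leq M/c_1$.
\end{theorem}

\begin{corollary}
\label{cor}
Let $a\in H_{\sigma,\xi}$ and $b\in\mathbf M_\delta$ be smooth, with $\dv b$ independent of $t$. Suppose that at least one of $(-\Delta)^{-1}(\dv b)_\pm$ is bounded, as is the case when $\dv b$ has a sign. Then
$$
\eqref{LGB}\text{ and }\eqref{UGB}\text{ hold}\quad\Longleftrightarrow\quad(-\Delta)^{-1}|\dv b|\in L^\infty .
$$
\end{corollary}

Next we drop smoothness. Let $\omega_\varepsilon\geq0$ be a standard compactly supported mollifier on $\R^{d+1}$. Denote by $U^{t,s}_\varepsilon$ the evolution family of \eqref{eq1} with coefficients $a_\varepsilon=\omega_\varepsilon*a$, $b_\varepsilon=\omega_\varepsilon*b$. Let $C_\infty$ be the space of continuous functions on $\R^d$ vanishing at infinity.

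\begin{theorem}
\label{thm_main}
Let $a\in H_{\sigma,\xi}$, $b\in\mathbf M_\delta$ and $\dv b\in L^1_\loc(\R^{d+1})$. Suppose that $\mu_\Lambda((\dv b)_+)$ and $\FF_\Lambda((\dv b)_-)$ are finite. Then there is a Borel function $u(t,x;s,y)$ with the following properties.

{\rm(a)} It is locally H\"older continuous in $(t,x)$ for $t>s$. It satisfies \eqref{LGB} and \eqref{UGB} with the constants of Theorems \ref{thm_up} and \ref{thm_low}.

{\rm(b)} The operators $T^{t,s}f(x):=\langle u(t,x;s,\cdot)f\rangle$ form a bounded strongly continuous Markov evolution family in $C_\infty$ and in $L^p$, $1\leq p<\infty$. Along some sequence $\varepsilon\downarrow0$, $U_\varepsilon^{t,s}\to T^{t,s}$ strongly in these spaces.

{\rm(c)} If $f\in L^2$ and $v(t)=T^{t,s}f$, then $\|v(t)\|_2^2+2\sigma\int_s^t\|\nabla v\|_2^2\leq M\|f\|_2^2$. For all $\varphi\in C_c^\infty(]s,\infty[\times\R^d)$,
\begin{equation}
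\label{weak}
\int_s^\infty\Big(-\langle v,\partial_t\varphi\rangle+\langle\nabla\varphi\cdot a\cdot\nabla v\rangle-\langle b,v\nabla\varphi\rangle-\langle(\dv b)v\varphi\rangle\Big)dt=0,
\end{equation}
where the third term is defined by means of \eqref{polar}.
\end{theorem}

\section{Lower estimates for the auxiliary operator}
\label{sect_aux}

In Sections \ref{sect_aux}--\ref{sect_low} the coefficients are smooth and $W=(\dv b)_+$. Constants may depend on $d,\sigma,\xi,\delta,c_\delta,\mu$.

In the present section we assume only that $\PP_\Lambda(W)\leq\mu$. Evaluating the past potential at $(t+r^2,x)$, we see that
\begin{equation}
\label{morrey}
\int_{[t-r^2,t]\times B(x,r)}W\leq Cr^d .
\end{equation}

A \emph{solution} means a function $w(t)=H^{t,s}f$, $t\geq s$, with $f\geq0$ bounded and continuous. For $0<\tau\leq t-s$ define
$$
N_w(z,\tau):=\big\langle k_\lambda(\tau,x-\cdot)\,(1-w(t-\tau,\cdot))_+\big\rangle,\qquad N_w(z,0):=(1-w(z))_+ .
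$$
Note that $1-N_w$ is the Gaussian average of $\min(w,1)$. For $E\subset\R^{d+1}$ put
$$
K_E(z;\tau',\tau):=\int_{E\cap\{\tau'<t-t_1<\tau\}}k_\lambda(z-z_1)W(z_1)dz_1 .
$$
We omit $E$ when $E=\R^{d+1}$. We always have $K\leq10^{d/2}\mu$.

\begin{lemma}
\label{lem1}
For $0\leq\tau'<\tau$, \ $N_w(z,\tau')\leq c_0N_w(z,\tau)+c_0K_{\{w<1\}}(z;\tau',\tau)$.
\end{lemma}

\begin{proof}
The function $v=1-w$ satisfies $(\partial_t+\mathcal H)v=W$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $]-\infty,0]$ and $\Phi'\leq1$. Then
$$
(\partial_t+\mathcal H)\Phi(v)\leq W\Phi'(v)+W\big(\Phi(v)-v\Phi'(v)\big)\leq W\mathbf 1_{\{w<1\}} .
$$
Apply the comparison principle on $[t-\tau,t-\tau']$, let $\Phi(v)\to v_+$, and use Theorem \ref{thm_aux}. Then integrate against $k_\lambda(\tau',x-\cdot)$ and use the semigroup property of $k_\lambda$.
\end{proof}

\begin{lemma}
\label{lem2}
For $\gamma,\eta\in]0,1[$ there is $\varkappa\in]0,1[$ with the following property. If $N_w(z,\cdot)\leq1-\gamma$ on $[\frac34\tau,\tau]$, then $N_{w/\varkappa}(z,\tau')\leq\eta$ for some $\tau'\in[\frac34\tau,\tau]$.
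\end{lemma}

\begin{proof}
By scaling, let $z=(1,0)$ and $\tau=1$. Choose a ball $B$, centered at $0$, outside which each $k_\lambda(\tau',\cdot)$, $\tau'\leq1$, has mass at most $\min(\gamma/4,\eta/2)$. The hypothesis gives
\begin{equation}
\label{thick}
|B\cap\{w(t)\geq\gamma/2\}|\geq c\gamma\quad\text{for all }t\in[0,\tfrac14].
\end{equation}
Let $\Psi(r)=r-1-\log r$ for $0<r\leq1$ and $\Psi(r)=0$ for $r\geq1$. Put $f=\Psi(w+\varkappa)$ and $L=\log(1/\varkappa)$, so that $0\leq f\leq L$. Since $\Psi''\geq(\Psi')^2$ and $0\leq-r\Psi'(r)\leq1$,
$$
\partial_tf-\nabla\cdot a\cdot\nabla f+b\cdot\nabla f+\sigma|\nabla f|^2\leq W .
$$
Fix $\zeta\in C_c^\infty(\R^d)$ equal to $1$ on $B$. By \eqref{polar},
$$
-\langle\zeta^2b\cdot\nabla f\rangle=\langle\zeta^2f\,\dv b\rangle+2\langle b\cdot\nabla\zeta,\zeta f\rangle\leq L\langle\zeta^2W\rangle+C\|\zeta\nabla f\|_2+CL(1+g).
$$
Therefore
$$
\frac d{dt}\langle\zeta^2f\rangle+\frac\sigma2\|\zeta\nabla f\|_2^2\leq(1+L)\big(\langle\zeta^2W\rangle+C+Cg\big).
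$$
Integrate over $[0,\frac14]$, using \eqref{morrey} and $\int_0^1g\leq c_\delta$. We find a time $t$ at which $\int_B|\nabla f|^2\leq C(1+L)$, with $C$ independent of $\varkappa$.

On the set in \eqref{thick} we have $f\leq\log(2/\gamma)$, while $f\geq L-2$ on $\{w<\varkappa\}$. The Poincar\'e inequality for $(f-\log(2/\gamma))_+$ thus gives
$$
|B\cap\{w(t)<\varkappa\}|\leq\frac{C(1+L)}{(L-2-\log(2/\gamma))^2}
$$
for large $L$. The right-hand side tends to $0$ as $L\to\infty$. Hence $N_{w/\varkappa}(z,1-t)\leq\eta$ when $\varkappa$ is small.
\end{proof}

\begin{definition}
Let $\eta,\gamma\in]0,\frac12]$. A pair $(z,\tau)$ is \emph{$(\eta,\gamma)$-regular} if every solution with $N_w(z,\tau)\leq\eta$ satisfies $N_w(z,\cdot)\leq1-\gamma$ on $[\frac34\tau,\tau]$.
\end{definition}

Regularity is preserved when $\eta$ or $\gamma$ is decreased.

\begin{lemma}
\label{lem3}
Suppose that $(z,\tau')$ is $(\eta,\gamma)$-regular for all $\tau'\in]0,\tau]$. If $N_w(z,\cdot)\leq1-\gamma$ on $[\frac34\tau,\tau]$, and in particular if $N_w(z,\tau)\leq\eta$, then $w(z)\geq l$ for a constant $l=l(\eta,\gamma)\in]0,\frac12]$.
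\end{lemma}

\begin{proof}
Put $\eta'=\eta/(2c_0)$. By Lemma \ref{lem2}, $N_{w/\varkappa}(z,\tau_1)\leq\eta'$ for some $\tau_1\leq\tau$, where $\varkappa=\varkappa(\gamma,\eta')$.

If $K(z;0,\tau_1)\leq\eta'$, Lemma \ref{lem1} gives $N_{w/\varkappa}(z,0)\leq\frac12$, that is, $w(z)\geq\varkappa/2$. Otherwise choose $\tau_2\in]0,\tau_1[$ with $K(z;\tau_2,\tau_1)=\eta'$. Then $N_{w/\varkappa}(z,\tau_2)\leq\eta$, and we repeat the argument with $(w/\varkappa,\tau_2)$ in place of $(w,\tau)$.

Each repetition uses up an amount $\eta'$ of $K(z;0,\tau)$. So there are at most $n=10^{d/2}\mu/\eta'$ repetitions, and $w(z)\geq\varkappa^{n+1}/2$.
\end{proof}

\section{The survival probability}

\begin{proposition}
\label{prop_surv}
Let $\mu_\Lambda(W)\leq\mu$. There are constants $\eta,\gamma$ such that every pair $(z,\tau)$ is $(\eta,\gamma)$-regular. Consequently, there is a constant $\gamma_0>0$ such that
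\begin{equation}
\label{surv}
H^{t,s}1\geq\gamma_0\quad\text{for all }s<t .
\end{equation}
\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem3}, since $N_w(z,t-s)=0$ for $w=H^{\cdot,s}1$.

Put $\eta_0=1/(4c_0)$. On the set $\{0<t\leq2\rho,\ |x|\geq A\sqrt\rho\}$ we have $k_\lambda\leq10^{d/2}e^{-A^2/10\lambda}k_\Lambda$. So we can fix $A\geq1$ such that, for all $z$ and $\rho>0$,
\begin{equation}
\label{tail}
\int_{\{t-t_1\leq2\rho,\ |x-x_1|\geq A\sqrt\rho\}}k_\lambda(z-z_1)W(z_1)dz_1\leq\frac{\eta_0}4 .
\end{equation}
From $|y|^2\geq\frac12|y'|^2-|y-y'|^2$ and $\Lambda=10\lambda$ we also get
\begin{equation}
\label{compare}
k_\lambda(r,y)\leq Ck_\Lambda(r',y')\quad\text{if }\ r'/3\leq r\leq5r',\ \ |y-y'|\leq6A\sqrt{r'} .
\end{equation}
Define
\begin{align*}
\Sigma(z,\tau)&:=\int_{|t-t_1|>\tau}k_\Lambda(|t-t_1|,x-x_1)W(z_1)dz_1,\\
S(z,\tau)&:=[t-\tau,t-\tfrac34\tau]\times\bar B(x,2A\sqrt\tau).
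\end{align*}
The function $\Sigma$ is non-increasing in $\tau$ and is at most $2\mu$. For $m\in\R$ consider the following statement.

\smallskip
$({\rm R}_m)$ \emph{There are $\eta\leq\eta_0$ and $\gamma$ such that $(z,\tau)$ is $(\eta,\gamma)$-regular whenever $\Sigma(\cdot,\tau/4)\geq m$ on $S(z,\tau)$.}
\smallskip

This is vacuous for $m>2\mu$, and for $m\leq0$ it is our claim. It therefore suffices to find $\epsilon>0$, \emph{independent of $m$}, such that $({\rm R}_m)$ implies $({\rm R}_{m-\epsilon})$. In the rest of the proof the constants $C$ do not depend on $m,\eta,\gamma,\epsilon$.

Assume $({\rm R}_m)$ with constants $\eta,\gamma$, and let $l=l(\eta,\gamma)$ be given by Lemma \ref{lem3}. By scaling, consider the pair $(z,1)$ with $z=(1,0)$. Suppose that
$$
\Sigma(\cdot,\tfrac14)\geq m-\epsilon\quad\text{on }S:=[0,\tfrac14]\times\bar B(0,2A),
$$
and let $w$ be a solution with $N_w(z,1)\leq\tilde\eta$, where $\tilde\eta$ will be chosen below. Put $S_0=]0,\frac14]\times B(0,A)$ and
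$$
E=\{z_1\in S_0:N_w(z_1,t_1)>\eta\},\qquad D=\{z_1\in S_0\setminus E:w(z_1)<l\}.
$$
We will show that $W$ has small mass on $E$ and on $D$.

\smallskip
\textit{Step 1. The mass of $E$.} For $z_1\in S_0$ and $y\in\R^d$,
$$
k_\lambda(t_1,x_1-y)\leq Ck_\Lambda(t_1,x_1-y)\,k_\lambda(1,y).
$$
By Chebyshev's inequality, Fubini's theorem and $\FF_\Lambda(W)\leq\mu$,
\begin{equation}
\label{massE}
\int_EW\leq\frac1\eta\int_{S_0}W(z_1)N_w(z_1,t_1)dz_1\leq\frac C\eta N_w(z,1)\leq\frac{C\tilde\eta}\eta .
\end{equation}

\textit{Step 2. Near each point of $D$ there is a point that sees little of $W$.} Let $z_1\in D$. We have $K(z_1;0,t_1)>\eta_0$, for otherwise Lemma \ref{lem1} would give $w(z_1)\geq\frac12\geq l$. Let $\rho=\rho(z_1)\in]0,t_1[$ be the largest number with
\begin{equation}
\label{rho}
K(z_1;\rho,t_1)=\eta_0 .
\end{equation}
It is an upper semicontinuous function of $z_1$. By Lemma \ref{lem1}, $N_w(z_1,\cdot)\leq\frac12$ on $[\rho,t_1]$.

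Put $\tau_1=\min(t_1,\frac43\rho)$. If $\tau_1=t_1$, then $N_w(z_1,\tau_1)\leq\eta$. If $\tau_1<t_1$, then $N_w(z_1,\cdot)\leq\frac12\leq1-\gamma$ on $[\frac34\tau_1,\tau_1]$. Since $w(z_1)<l$, Lemma \ref{lem3} shows in both cases that some pair $(z_1,\tau')$ with $\tau'\leq\tau_1$ is not $(\eta,\gamma)$-regular.

By $({\rm R}_m)$ there is a point $z_2\in S(z_1,\tau')$ with $\Sigma(z_2,\tau'/4)<m$. Hence $\Sigma(z_2,\rho/3)<m$ and
\begin{equation}
\label{witness}
0\leq t_1-t_2\leq\tfrac43\rho,\qquad|x_1-x_2|\leq3A\sqrt\rho .
\end{equation}
Since $\tau'\leq t_1\leq\frac14$, we have $S(z_1,\tau')\subset S$, so $\Sigma(z_2,\frac14)\geq m-\epsilon$. Subtracting, we obtain
\begin{equation}
\label{little}
\int_{\{0\leq t'\leq1/4,\ |t'-t_2|>\rho/3\}}k_\Lambda(|t'-t_2|,x'-x_2)W(z')dz'\leq\epsilon .
\end{equation}

\textit{Step 3. Each point of $D$ is preceded by a substantial mass.} The integral in \eqref{rho} is taken over $0<t'<t_1-\rho$. If $t'<t_2-\rho/3$, then by \eqref{witness} we can apply \eqref{compare} with $(r,y)=z_1-z'$ and $(r',y')=z_2-z'$. By \eqref{little}, these $t'$ contribute at most $C\epsilon$. We require $C\epsilon\leq\eta_0/2$.

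Then the times $t_2-\rho/3\leq t'<t_1-\rho$ contribute at least $\eta_0/2$. In particular,
\begin{equation}
\label{earlier}
t_1-t_2\geq\tfrac23\rho .
\end{equation}
For these times $t_1-t'\leq\frac53\rho$. So, by \eqref{tail},
\begin{equation}
\label{substantial}
\int_{P(z_1)}k_\lambda(z_1-z')W(z')dz'\geq\frac{\eta_0}4,
\end{equation}
where
$$
P(z_1):=\{z':t'\geq0,\ \rho\leq t_1-t'\leq\tfrac53\rho,\ |x'-x_1|\leq A\sqrt\rho\}\subset S .
$$
Since $W$ is bounded, \eqref{substantial} also shows that $\inf_D\rho>0$.

\smallskip
\textit{Step 4. The mass of $D$.} For $z'\in S$ put $D(z')=\{z_3\in D:z'\in P(z_3)\}$. We claim that
\begin{equation}
\label{packing}
\int_{D(z')}k_\lambda(z_3-z')W(z_3)dz_3\leq C\epsilon .
\end{equation}
We may assume that $D(z')$ is not empty. Let $\ell=\inf_{z_3\in D(z')}(t_3-t')>0$. Choose $z_1\in D(z')$ with $t_1-t'\leq\frac{11}{10}\ell$, and let $\rho$ and $z_2$ be attached to $z_1$ as in Step 2. Since $\ell\leq\frac53\rho$, every $z_3\in D(z')$ satisfies $t_3\geq t_1-\rho/6$. Using \eqref{witness}, \eqref{earlier} and $z'\in P(z_1)$, we get
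$$
t_3-t_2\geq\rho/2,\qquad-\rho/3\leq t_2-t'\leq\rho,\qquad|x_2-x'|\leq4A\sqrt\rho .
$$
Thus \eqref{compare} applies with $(r,y)=z_3-z'$ and $(r',y')=z_3-z_2$. Now \eqref{packing} follows from \eqref{little}.

Multiply \eqref{substantial} by $W(z_1)$ and integrate over $D$. By Fubini's theorem, \eqref{packing} and \eqref{morrey},
\begin{equation}
\label{massD}
\int_DW\leq C\epsilon\int_SW\leq C\epsilon .
\end{equation}

\textit{Step 5. Conclusion.} We have $S_0\cap\{w<l\}\subset D\cup E$ and $N_{w/l}\leq N_w$. Apply Lemma \ref{lem1} to $w/l$, and use \eqref{tail} with $\rho=1$, \eqref{massE} and \eqref{massD}. For $\tau'\in[\frac34,1]$ this gives
$$
N_{w/l}(z,\tau')\leq c_0\tilde\eta+c_0\Big(\frac{\eta_0}4+C\epsilon+\frac{C\tilde\eta}\eta\Big).
$$
Fix $\epsilon$ so that $C\epsilon\leq\eta_0/4$, both here and in Step 3. This choice does not involve $m$. Next fix $\tilde\eta\leq\eta_0$ so that $C\tilde\eta/\eta\leq\eta_0/2$. Then $N_{w/l}(z,\tau')\leq\frac12$, whence $N_w(z,\tau')\leq1-l/2$. So the pair $(z,1)$ is $(\tilde\eta,l/2)$-regular, which proves $({\rm R}_{m-\epsilon})$.
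\end{proof}

\section{Proof of Theorem \ref{thm_up}}

\subsection{Contraction in $L^\infty$}

Since $(\partial_t+\mathcal H)1=W$, we have $1=H^{t,s}1+\int_s^tH^{t,r}W(r)dr$. By \eqref{surv}, it follows that $\int h(z,z_1)W(z_1)dz_1\leq1-\gamma_0$. Put
$$
q(z,z_1):=1+\frac{|x-x_1|^2}{t-t_1},\qquad h_\beta:=he^{\beta q},\qquad0<\beta\leq\frac1{16\lambda}.
$$
Theorem \ref{thm_aux} and the inequality $e^{\beta q}-1\leq\beta qe^{\beta q}$ give
\begin{equation}
\label{tilt}
h_\beta(z,z_1)\leq h(z,z_1)+C\beta k_\Lambda(z-z_1).
\end{equation}
Hence there is a constant $\beta_0>0$ such that
\begin{equation}
\label{contr1}
\int h_\beta(z,z_1)W(z_1)dz_1\leq1-\frac{\gamma_0}2\qquad\text{for all }z\text{ and }\beta\leq\beta_0 .
\end{equation}

\subsection{Proof of \eqref{Mbound}}

Fix $T$ and put $R(z_1)=1+\int_{t<T}W(z)u(z,z_1)dz$. As $W$ is bounded, $R$ is bounded on every half-space $\{t_1\geq s\}$. The Duhamel formula gives
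\begin{equation}
\label{Req}
R(z_1)=1+\int_{t<T}R(z)W(z)h(z,z_1)dz .
\end{equation}
We have to bound $R$ independently of $T$. By translation, it suffices to estimate $R(0)$ when $T>0$. Put $\nu(dz)=\mathbf 1_{\{0<t<T\}}RW\,dz$. For $t>0$ write $\|z\|^2=t+|x|^2$, and define
$$
F(\tau):=1+\int_{t>\tau}k_{2\lambda}\,d\nu,\qquad G(r):=\sup_{r'\geq r}\,(r')^{-d}\,\nu\{\|z\|\leq r'\}.
$$
Both functions are finite and non-increasing on $]0,\infty[$. Summing over dyadic shells, we have for $A\geq1$
\begin{equation}
\label{shells}
r^{-d}\int_{\|z\|>Ar}\Big(1+\frac{\|z\|^2}{r^2}\Big)^{-d}d\nu\leq CA^{-d}G(r).
\end{equation}

\textit{Step 1. Absorbing short time steps.} Let $\varphi\geq0$ be integrable on $\{0<t<T\}$, and let $\ell(z_1)>0$. Suppose that
\begin{equation}
\label{slow}
\varphi(z_1)\leq\varphi(z)e^{\beta_0q(z,z_1)}\quad\text{whenever }t_1>0\text{ and }0<t-t_1\leq\ell(z_1).
\end{equation}
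Multiply \eqref{Req} by $\varphi(z_1)W(z_1)$ and integrate over $0<t_1<T$. By \eqref{slow} and \eqref{contr1}, the region $t-t_1\leq\ell(z_1)$ contributes at most $(1-\gamma_0/2)\int\varphi\,d\nu<\infty$. Therefore
\begin{equation}
\label{absorb}
\int\varphi\,d\nu\leq\frac2{\gamma_0}\int_{0<t_1<T}\varphi\,W R_\ell\,dz_1,\qquad R_\ell(z_1):=1+\int_{t-t_1>\ell(z_1)}h(z,z_1)\nu(dz).
\end{equation}

We now estimate $R_\ell$. If $t\geq4\|z_1\|^2$, then $h(z,z_1)\leq Ck_{2\lambda}(z)$. If $t<4\|z_1\|^2$ and $t-t_1>\ell$, then
$$
h(z,z_1)\leq C\ell^{-\frac d2}e^{-\frac{|x-x_1|^2}{16\lambda\|z_1\|^2}}\quad\text{and}\quad\|z\|^2\leq6\|z_1\|^2+2|x-x_1|^2 .
$$
So, with $\ell=\ell(z_1)$,
\begin{equation}
\label{Rl}
R_\ell(z_1)\leq CF(t_1+\ell)+C\ell^{-\frac d2}\int_{t>t_1+\ell}\Big(1+\frac{\|z\|^2}{\|z_1\|^2}\Big)^{-d}d\nu .
\end{equation}

We will use two choices of $(\varphi,\ell)$:
\begin{align}
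\varphi(z)&=(1+\|z\|^2/r^2)^{-2d},&\ell&=\theta r^2;\label{w1}\\
\varphi(z)&=\mathbf 1_{\{t>\tau\}}k_{2\lambda}(z),&\ell(z_1)&=\theta t_1^2/\|z_1\|^2 .\label{w2}
\end{align}
Here $0<\theta\leq1$. If $0<t-t_1\leq\ell$, then
$$
\|z\|^2-\|z_1\|^2\leq2|x_1|\sqrt{q\ell}+q\ell .
$$
The right-hand side is at most $3\sqrt\theta\,q\,(r^2+\|z_1\|^2)$ in case \eqref{w1}, and at most $3\sqrt\theta\,q\,t_1$ in case \eqref{w2}. In both cases it follows that $\varphi(z_1)\leq\varphi(z)e^{C\sqrt\theta q}$. We fix $\theta$ so small that \eqref{slow} holds.

\smallskip
\textit{Step 2. Proof that $G(r)\leq CF(r^2)$.} We use \eqref{w1}. Observe that
$$
1+\frac{\|z\|^2}{r^2}\leq\Big(1+\frac{\|z\|^2}{\|z_1\|^2}\Big)\Big(1+\frac{\|z_1\|^2}{r^2}\Big),\qquad\int_{t_1>0}\Big(1+\frac{\|z_1\|^2}{r^2}\Big)^{-d}W\,dz_1\leq Cr^d,
$$
the second inequality by \eqref{morrey}. So \eqref{absorb} and \eqref{Rl} yield
$$
r^{-d}\nu\{\|z\|\leq r\}\leq CF(\theta r^2)+Cr^{-d}\int_{t>\theta r^2}\Big(1+\frac{\|z\|^2}{r^2}\Big)^{-d}d\nu .
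$$
On $\{t>\theta r^2,\ \|z\|\leq Ar\}$ we have $r^{-d}\leq C_Ak_{2\lambda}(z)$. On $\{\|z\|>Ar\}$ we use \eqref{shells}. For a sufficiently large constant $A$, the right-hand side is thus at most $CF(\theta r^2)+\frac12G(r)$.

Apply this with every $r'\geq r$ in place of $r$. By monotonicity we get $G(r)\leq CF(\theta r^2)$. Finally, $G(r)\leq\theta^{-d/2}G(r/\sqrt\theta)\leq CF(r^2)$.

\smallskip
\textit{Step 3.} Now we use \eqref{w2}. By \eqref{Rl}, \eqref{shells} and Step 2,
$$
R_\ell(z_1)\leq CF(t_1)+C\Big(\frac{\|z_1\|^2}\ell\Big)^{\frac d2}G(\|z_1\|)\leq C\Big(\frac{\|z_1\|^2}{t_1}\Big)^dF(t_1).
$$
Since $(\|z_1\|^2/t_1)^dk_{2\lambda}(z_1)\leq Ck_\Lambda(z_1)$, inequality \eqref{absorb} becomes
$$
F(\tau)\leq1+C\int_\tau^TF(t_1)\big\langle k_\Lambda(t_1,\cdot)W(t_1,\cdot)\big\rangle dt_1 .
$$
Gronwall's lemma and $\FF_\Lambda(W)\leq\mu$ give $F(0+)\leq e^{C\mu}$. By \eqref{Req}, $R(0)\leq CF(0+)$. Hence $1\leq R\leq M$ for a constant $M$, which is \eqref{Mbound}.

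\subsection{Summation of the Duhamel series}

By \eqref{Req} and \eqref{tilt}, we can fix $\beta\leq\beta_0$ so small that
\begin{equation}
\label{contr2}
\int_{t<T}R(z)W(z)h_\beta(z,z_1)dz\leq R(z_1)-\frac12\leq\Big(1-\frac1{2M}\Big)R(z_1).
\end{equation}
Put $\vartheta=\max\{1-\gamma_0/2,\,1-1/(2M)\}<1$.

Let $t_0<t<T$ and write $z_{n+1}=z$. We have $u=\sum_{n\geq0}u_n$, where
$$
u_n(z,z_0)=\int h(z_{n+1},z_n)W(z_n)\cdots W(z_1)h(z_1,z_0)\,dz_1\cdots dz_n .
$$
By the Cauchy-Schwarz inequality,
$$
\frac{|x-x_0|^2}{t-t_0}\leq\sum_{j=0}^n\frac{|x_{j+1}-x_j|^2}{t_{j+1}-t_j}.
$$
So $u_ne^{\beta|x-x_0|^2/(t-t_0)}$ is bounded by the same integral with $h_\beta$ in place of $h$.

At every point of the domain of integration, some $j$ satisfies $t_{j+1}-t_j\geq(t-t_0)/(n+1)$. For this $j$ we bound $h_\beta(z_{j+1},z_j)$ by $C(n+1)^{d/2}(t-t_0)^{-d/2}$. Integration in $z_{j+1},\dots,z_n$ then gives at most $\vartheta^{n-j}$, by \eqref{contr1}. Integration in $z_j,\dots,z_1$ gives at most $M\vartheta^j$, by \eqref{contr2}. Summing over $j$, we obtain
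$$
u_n(z,z_0)\leq CM(n+1)^{\frac d2+1}\vartheta^n\,(t-t_0)^{-\frac d2}e^{-\beta\frac{|x-x_0|^2}{t-t_0}} .
$$
Summation over $n$ yields \eqref{UGB}. \qed

\section{Proofs of Theorem \ref{thm_low} and Corollary \ref{cor}}
\label{sect_low}

\subsection{The adjoint operator}

Assume that $\FF_\Lambda((\dv b)_-)\leq\mu$. The function $h_*(t,x;s,y):=h(-s,y;-t,x)$ is the heat kernel of the auxiliary operator built from $a(-t)$ and $-b(-t)$. The potential of that operator is $(\dv b)_-(-t)$, whose \emph{past} Kato norm is at most $\mu$. Hence Section \ref{sect_aux} applies to its evolution family $H_*^{t,s}$.

We claim that, for $H_*$, all pairs are $(\frac12,\gamma)$-regular with a constant $\gamma$. Let $z=(1,0)$ and $\tau=1$, and let $w$ be a solution for $H_*$ with $N_w(z,1)\leq\frac12$. Put $\phi=\min(w(0),1)$. Then $\int_B\phi\geq c$ for a ball $B$ of generic radius centered at $0$.

Let $0<t\leq\frac14$. Since $H_*^{t,0}1\leq1$, we have $\min(w(t),1)\geq H_*^{t,0}\phi$. Therefore
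$$
1-N_w(z,1-t)\geq\big\langle k_\lambda(1-t,\cdot),H_*^{t,0}\phi\big\rangle=\big\langle H^{0,-t}k_\lambda(1-t,\cdot),\phi\big\rangle .
$$
By \eqref{surv} and Theorem \ref{thm_aux}, there is a concentric ball $B'$ of constant radius such that $H^{0,-t}\mathbf 1_{B'}\geq\gamma_0/2$ on $B$. As $k_\lambda(1-t,\cdot)\geq c$ on $B'$, the right-hand side is bounded below by a positive constant. This proves the claim.

Lemma \ref{lem3} now gives $H_*^{t,s}1\geq\gamma_1$ for a constant $\gamma_1>0$. In other words,
\begin{equation}
\label{mass}
\langle h(t,\cdot;s,y)\rangle\geq\gamma_1\quad\text{for all }s<t,\ y\in\R^d .
\end{equation}

\subsection{Proof of Theorem \ref{thm_low}(\textit{i})}

Let $z=(1,x)$ with $|x|\leq1$, and put $w=h(\cdot\,;0,0)/c_0$. For $t\in[\frac12,\frac58]$ we have $w(t)\leq1$. By \eqref{mass} and Theorem \ref{thm_aux}, $w(t)$ has mass at least $\gamma_1/(2c_0)$ in a ball of constant radius centered at $0$. Hence $N_w(z,\cdot)\leq1-c$ on $[\frac38,\frac12]$.

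Proposition \ref{prop_surv} and Lemma \ref{lem3}, with $\gamma$ decreased if necessary, give $w(z)\geq c$. By scaling,
$$
h(t,x;s,y)\geq c(t-s)^{-\frac d2}\quad\text{whenever }|x-y|\leq\sqrt{t-s}.
$$
The usual chaining argument based on the reproduction property (see \cite[Sect.\,2]{FS}) turns this into a Gaussian lower bound on $h$. Since $u\geq h$, \eqref{LGB} follows. \qed

\subsection{Necessity}

Integrating \eqref{eq1} in $x$ and $t$, we get
\begin{equation}
\label{ident}
\langle u(T,\cdot;z_1)\rangle=1+\int_{t<T}u(z,z_1)\,\dv b(z)\,dz .
\end{equation}
The left-hand side is non-negative. By \eqref{Mbound}, it follows that $\int u(z,z_1)(\dv b)_-(z)dz\leq M$. This proves Theorem \ref{thm_low}(\textit{ii}).

In Corollary \ref{cor}, the implication $\Leftarrow$ follows from Theorems \ref{thm_up} and \ref{thm_low}. Conversely, assume the two-sided bound. Then the left-hand side of \eqref{ident} lies in $[0,c_3]$, so
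$$
c_1\FF_{c_2}\big((\dv b)_\pm\big)\leq1+c_3+c_3\FF_{c_4}\big((\dv b)_\mp\big).
$$
For time-independent divergence, this shows that if one of $(-\Delta)^{-1}(\dv b)_\pm$ is bounded, then so is the other. \qed

\section{Proof of Theorem \ref{thm_main}}

The class $\mathbf M_\delta$ is convex and translation invariant. So $b_\varepsilon\in\mathbf M_\delta$ with the same $\delta$ and $c_\delta$. By \eqref{polar}, all derivatives of $b_\varepsilon$ are bounded. Since $(\dv b_\varepsilon)_\pm\leq\omega_\varepsilon*(\dv b)_\pm$, the Kato norms do not increase. Hence Theorems \ref{thm_up} and \ref{thm_low} apply uniformly in $\varepsilon$. By the argument of \cite[Sect.\,3]{FS}, the two-sided bound gives interior H\"older estimates for bounded solutions, also uniformly in $\varepsilon$.

Let $f\in C_\infty$. By \eqref{UGB} and $U_\varepsilon^{t,s}1=1$, we have $\|U_\varepsilon^{s',s}f-f\|_\infty\to0$ as $s'-s\downarrow0$, uniformly in $s$ and $\varepsilon$. Moreover,
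$$
\|U_\varepsilon^{t,s}f-U_\varepsilon^{t,s'}f\|_\infty\leq\|U_\varepsilon^{s',s}f-f\|_\infty\qquad(s\leq s'\leq t).
$$
Together with the H\"older estimates, this shows that the functions $(s,t,x)\mapsto U_\varepsilon^{t,s}f(x)$ are equicontinuous on $\{s\leq t\}$. For $(s,t)$ in a compact set they vanish uniformly as $|x|\to\infty$.

By the Arzel\`a-Ascoli theorem and a diagonal argument, $U_\varepsilon^{t,s}$ converges strongly in $C_\infty$ along a sequence $\varepsilon\downarrow0$. The limit $T^{t,s}$ is a strongly continuous Markov evolution family. It is squeezed between the two Gaussian operators, so it has a kernel, and the assertions about $L^p$ follow by dominated convergence and density. Put
$$
u(t,x;s,y):=\limsup_{n\to\infty}\frac{T^{t,s}\mathbf 1_{B(y,1/n)}(x)}{|B(y,1/n)|}.
$$
By the Lebesgue differentiation theorem, this is a version of the kernel. It inherits the Gaussian bounds and the H\"older estimates. This proves (a) and (b).

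Let $f\in L^2$ and $v_\varepsilon(t)=U^{t,s}_\varepsilon f$. Since $v_\varepsilon^2\leq U_\varepsilon^{t,s}(f^2)$, the energy identity and \eqref{Mbound} give
$$
\|v_\varepsilon(t)\|_2^2+2\sigma\int_s^t\|\nabla v_\varepsilon\|_2^2\leq\|f\|_2^2+\int_s^t\langle(\dv b_\varepsilon)_+v_\varepsilon^2\rangle\leq M\|f\|_2^2 .
$$
Thus $v_\varepsilon\to v$ locally uniformly on $\{t>s\}$ and $\nabla v_\varepsilon\to\nabla v$ weakly in $L^2$, and $v$ satisfies the energy bound.

In passing to the limit in \eqref{weak}, only the term containing $b$ needs an explanation. For functions $\Phi$ supported in a fixed cylinder, \eqref{polar} gives
$$
\Big|\int\langle b,\Phi\rangle dt\Big|\leq C\big(\|\nabla\Phi\|_{L^2(\R^{d+1})}+\|\Phi\|_\infty\big).
$$
Now $\int\langle b_\varepsilon,v_\varepsilon\nabla\varphi\rangle dt=\int\langle b,\Phi_\varepsilon\rangle dt$, where $\Phi_\varepsilon=\omega_\varepsilon(-\,\cdot)*(v_\varepsilon\nabla\varphi)$. We have $\Phi_\varepsilon\to v\nabla\varphi$ uniformly, with weak convergence of the spatial gradients in $L^2$. Hence $\Phi_\varepsilon$ converges weakly with respect to the norm on the right-hand side, and the integrals converge. This proves (c). \qed

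\section{Further discussion and examples}

\begin{example}
Let $V=V(x)$ be any function with $(-\Delta)^{-1}|V|\in L^\infty$, for instance any $V$ in the Lorentz space $L^{d/2,1}$. Let $\tilde b$ and $\check b$ be divergence-free, with $\tilde b\in L^\infty{\rm BMO}^{-1}$ and $|\check b|\leq C|t|^{-1/2}$. Then
$$
b=\nabla\Delta^{-1}V+\tilde b+\check b
$$
belongs to $\mathbf M_\delta$ for some $\delta$, by integration by parts and \cite[Proposition 1.1]{KS2}. Theorem \ref{thm_main} applies with every $a\in H_{\sigma,\xi}$, whatever the sizes of the three terms.

On the other hand, let $b=\kappa x/(1+|x|^2)$ with $\kappa\neq0$. It lies in $\mathbf M_\delta$ by Hardy's inequality. Its divergence has a sign and is form-bounded, but its Newtonian potential is infinite. By Corollary \ref{cor}, the two-sided bound fails for every $a$, however small $\kappa$ is.
\end{example}

\begin{example}
\label{ex_width}
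For time-dependent divergence, the width of the Kato norm cannot be chosen independently of $a$. Let $\chi\in C_c^\infty(]1,2[\times B(0,2))$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $[\frac54,\frac74]\times B(0,1)$. Take $t_j=100^j$ and points $x_j$ with $|x_j|^2=100\,t_j\log j$. Put
$$
V(t,x)=\varepsilon\sum_{j\geq2}\frac1{t_j}\chi\Big(\frac t{t_j},\frac{x-x_j}{\sqrt{t_j}}\Big),\qquad b=\nabla\Delta^{-1}V,\qquad a=50I .
$$
Then $|b|\leq C\varepsilon|t|^{-1/2}$, so $b\in\mathbf M_\delta$.

Each term of the sum contributes at most $C\varepsilon$ to either potential of width $1$. In the past potential the contributions decay geometrically, so $\PP_1(V)\leq C\varepsilon$. In the future potential at $(s,y)$, for all but at most two of the relevant $j$ we have $t_j\geq2s$ and $|x_j-y|\geq|x_j|/2$. Such a term contributes at most $C\varepsilon j^{-100/64}$. Hence $\mu_1(V)\leq C\varepsilon$.

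Now let $dY_r=b(r,Y_r)dr+10\,dB_r$, $Y_0=0$, where $B$ is a Brownian motion. We have $|Y_r-10B_r|\leq C\varepsilon\sqrt r$. So, for small $\varepsilon$ and $r\in[t_j,2t_j]$, the event $|Y_r-x_j|\leq\sqrt{t_j}$ has probability at least $c/j$. By the Feynman-Kac formula,
$$
\langle u(t,\cdot;0,0)\rangle=\mathbb E\exp\int_0^tV(r,Y_r)dr\geq c\varepsilon\sum_{2t_j\leq t}\frac1j\longrightarrow\infty\quad\text{as }t\to\infty .
$$
Thus \eqref{UGB} fails although $\mu_1(\dv b)$ is arbitrarily small.
\end{example}

\begin{remark}
Three questions are not settled here. First, if $\dv b$ has a sign and depends on time, \eqref{ident} shows that the two-sided bound forces a finite \emph{future} Kato norm, of some width. We do not know whether the \emph{past} norm can be dropped from Theorem \ref{thm_up}. Second, we do not prove that the limit in Theorem \ref{thm_main} is independent of the approximating sequence; see \cite{QX,KS2} for uniqueness in subclasses of $\mathbf M_\delta$. Third, our constants grow very rapidly with $\mu$, and we make no claim that this growth is optimal.
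\end{remark}

\end{document}
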